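\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ocl}{\mathcal{O}}
\newcommand{\Gcl}{\mathcal{G}}
\newcommand{\Fcl}{\mathcal{F}}
\newcommand{\Pcl}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\title{The probability that a $p$-adic random hyperelliptic curve is deficient}
\author{Claude}
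\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a hyperelliptic curve $y^2+h(x)y=f(x)$ of any given genus over a non-archimedean local field, with Haar random integral coefficients.
We prove that the probability that it has no point of odd degree is a rational function of the size of the residue field.
The function is given by an explicit recursion and is the same in all residue characteristics.
This determines, at every prime and in every even genus, the local densities in the formula of Poonen and Stoll for the proportion of odd hyperelliptic Jacobians over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field with valuation ring $\Ocl$, uniformizer $\pi$ and residue field $k$ of size $q$.
For $m\ge1$, consider the random curves
\[
C_m\colon y^2+h(x)y=f(x) \qquad\text{and}\qquad C_m^\ast\colon y^2=f(x)
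\]
in the weighted projective plane $\PP(1,1,m)$, where $\deg h\le m$, $\deg f\le 2m$, and the coefficients are independent and Haar distributed in $\Ocl$.
With probability one, $C_m$ is smooth of genus $g=m-1$, and so is $C_m^\ast$ when $K$ does not have characteristic $2$.

The index $\ind C$ of a curve $C$ is the greatest common divisor of the degrees of its closed points.
For our curves it is $1$ or $2$, and it is $2$ exactly when there is no point over any extension of $K$ of odd degree.
A curve of genus $g$ over a local field is called \emph{deficient} if it has no rational divisor of degree $g-1$.
Thus, in even genus, our curves are deficient exactly when their index is $2$.

In \cite{PS}, Poonen and Stoll proved that the Jacobian of a curve over a global field is \emph{odd} if and only if the curve is deficient at an odd number of places.
When the Tate--Shafarevich group is finite, being odd means that its order is twice a square.
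For even $g\ge2$, they showed in \cite[Section 9]{PS} that the curves $y^2=f(x)$ of genus $g$ with $f\in\ZZ[x]$ and odd Jacobian have a density $\rho_g$, and that
\begin{equation}
\label{eq:ps}
1-2\rho_g=(1-2s_{g,\infty})\prod_p(1-2s_{g,p}).
\end{equation}
Here $s_{g,p}$ is the probability that $C^\ast_{g+1}$ is deficient over $\QQ_p$, and $s_{g,\infty}$ is the probability that a polynomial of degree $2g+2$ with independent uniform coefficients in $[-1,1]$ is negative on the real line.
They estimated the local densities and found numerically that $\rho_2$ is about $13\%$.
To our knowledge, the problem of evaluating the $s_{g,p}$ exactly has remained open in every even genus $g\ge2$.

In genus one, having index $1$ is the same as having a rational point.
Bhargava, Cremona and Fisher \cite{BCF} computed the probability of this over $\QQ_p$, and found that for $C_2$ a single rational function of $p$ serves all primes, including $2$.
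They also announced that in higher genus the probability of having a rational point is a rational function of $p$, provided that $p$ is large compared to the genus.

We compute the distribution of the index in every genus, with no restriction on the prime.

\begin{theorem}
\label{main-thm}
For every $m\ge1$ there are $S_{m,0},S_{m,1}\in\QQ(t)$ such that, for every non-archimedean local field $K$,
\begin{align}
\label{eq:main-0}
\Pr(\ind C_m=2)&=S_{m,0}(q),\\
\label{eq:main-1}
\Pr(\ind C_m=2\mid h\equiv f\equiv0 \bmod \pi)&=S_{m,1}(q),\qquad\text{and}\\
\label{eq:main-star}
\Pr(\ind C^\ast_m=2)&=
\begin{cases}
S_{m,0}(q),& q \text{ odd},\\
q^{-m}S_{m,1}(q),& K \text{ unramified over }\QQ_2.
\end{cases}
\end{align}
\end{theorem}

Substituting \eqref{eq:main-star} in \eqref{eq:ps} evaluates every factor except the real one, which we do not study.

\begin{cor}
\label{main-cor}
Let $g\ge2$ be even.
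Then $s_{g,2}=2^{-g-1}S_{g+1,1}(2)$, and $s_{g,p}=S_{g+1,0}(p)$ for all odd $p$. Hence
\[
1-2\rho_g=(1-2s_{g,\infty})\bigl(1-2^{-g}S_{g+1,1}(2)\bigr)\prod_{p\ge3}\bigl(1-2S_{g+1,0}(p)\bigr).
\]
\end{cor}

For instance, $s_{2,2}=77636926273/3266369845200$; see Example~\ref{example}.

The functions $S_{m,c}$ are built from auxiliary functions $\beta_c(\ell,\lambda)=\beta_c(\ell,\lambda;t)\in\QQ(t)$, indexed by $c\in\ZZ/2\ZZ$, an integer $\ell\ge0$ and $\lambda\in\QQ/\ZZ$.
Put $\kappa_0=\frac12$ and $\kappa_1=1$.
Let $I_d\in\QQ[t]$ be the polynomial whose value at $q$ is the number of monic irreducible polynomials of degree $d$ over $\FF_q$, and form the power series
\begin{align*}
E_c(t,T)&=\sum_{\ell\ge0}\beta_c(\ell,0;t)\,T^\ell,\\
G_c(t,T)&=E_c(t,T)^{t-1}\prod_{d\ge3\text{ odd}}E_c(t^d,T^d)^{I_d(t)}\prod_{d\ge2\text{ even}}\bigl(1-T^{d/(2\kappa_c)}\bigr)^{-I_d(t)}.
\end{align*}
We write $[T^j]$ for the coefficient of $T^j$.
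Set $\beta_c(0,\lambda)=1$.
For $\ell\ge1$, let $\lambda^+$ be the first element of order at most $2\ell$ that comes strictly after $\lambda$ on the circle $\QQ/\ZZ$.
Let $e$ be its order and let $N=\lfloor2\ell/e\rfloor$. The recursion is
\begin{equation}
\label{eq:rec}
t^N\beta_c(\ell,\lambda)=
\begin{cases}
\displaystyle\sum_{0\le j\le\ell/e}\bigl([T^j]G_c\bigr)\,\beta_c(\ell-ej,\lambda^+),& e\text{ odd},\\[4mm]
\displaystyle\beta_c(\ell,\lambda^+)+(t-1)\sum_{j=1}^Nt^{j-1}\kappa_{c+j}\,\beta_{c+j}(\ell-ej/2,\lambda^+),& e\text{ even}.
\end{cases}
\end{equation}
It has a unique solution, by Lemma~\ref{rec-solvable}.
Finally, with $Z_c=G_cE_c^2$, we define
\begin{equation}
\label{eq:S}
S_{m,c}(t)=\frac{t-1}{t^{4m+2}-1}\;[T^m]\bigl(\kappa_c\,t^{2m+1}Z_c+\kappa_{c+1}Z_{c+1}\bigr).
\end{equation}

The proof reveals the coefficients gradually, as in \cite{BCF} and in the work of Cremona and Sadek \cite{CS} on Tate's algorithm.
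It also uses a technique from the study of random $p$-adic polynomials \cite{BCFG,Sh,Yin}: split into residue classes, replace $q$ by $q^d$ in a class of degree $d$, and close the recursion by rescaling.
Two further difficulties arise here.
Points of odd degree may be wildly ramified, and we reach them with the key polynomials of MacLane \cite{ML}.
Also, in residue characteristic $2$ we cannot complete the square, so different parts of the $x$-line need different changes of the variable $y$.
In Section~\ref{sec:product} we show that these parts nevertheless contribute independently.

\section{Notation and generalities}

Let $v$ be the valuation of $\bar K$ with $v(\pi)=1$.
For a finite extension $L/K$, we write $\Gamma_L$ for the value group and $k_L$ for the residue field, so that $[L:K]=[\Gamma_L:\ZZ]\,[k_L:k]$.
The letter $C$ denotes the curve $y^2+hy=f$, which is assumed to be smooth whenever we speak of its index.
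It has two affine charts, and the second is given by the pair $(x^mh(1/x),x^{2m}f(1/x))$.
If a point of odd degree has $x$-coordinate $\alpha$, then its $y$-coordinate lies in $K(\alpha)$.

\subsection{Graded rings}
A $\QQ$-valued valuation $w$ on a domain has a graded ring, whose piece of degree $\sigma$ is $\{w\ge\sigma\}/\{w>\sigma\}$.
We denote it by $\gr_w$ when the domain is $K[x]$, and by $\gr L$ for the valued field $(L,v)$.
The ring $\gr L$ is a Laurent polynomial ring over $k_L$.
Its piece of degree $\sigma$ has $\#k_L$ elements if $\sigma\in\Gamma_L$, and is zero otherwise.

A \emph{quadratic of weight $\sigma$} over $\gr L$ is a polynomial $y^2+Ay-B$ with $A\in(\gr L)_\sigma$ and $B\in(\gr L)_{2\sigma}$.
By its roots we mean its roots in $(\gr L)_\sigma$, and we call it \emph{rootless} if there are none.
In that case $B\ne0$, so $2\sigma\in\Gamma_L$.
Its \emph{parity} is $0$ if $\sigma\in\Gamma_L$, and $1$ otherwise.

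\begin{lem}
\label{rootless}
Let $L$ and $L'$ have odd degree over $K$.
\begin{enumerate}
\item A graded homomorphism $\gr L\to\gr L'$ maps a rootless quadratic to a rootless quadratic of the same parity.
\item Let $a,b\in L$ satisfy $v(a)\ge\sigma$ and $v(b)\ge2\sigma$. If $y^2+ay-b$ reduces to a rootless quadratic of weight $\sigma$, then it has no root in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
The homomorphism is injective, and $[\Gamma_{L'}:\Gamma_L]$ and $[k_{L'}:k_L]$ are odd.
In parity $1$ we get $\sigma\notin\Gamma_{L'}$, so the only candidate for a root is $0$, which is not a root.
In parity $0$ the quadratic is a rescaling of an irreducible quadratic over $k_L$, which stays irreducible over $k_{L'}$.
For the second part, a root in $L$ has valuation at least $\sigma$, so it reduces to a root.
\end{proof}

\subsection{Odd valuations}
Let $\omega$ be a valuation, of any rank, that extends $v$ to a field $F\supseteq K$.
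We call $\omega$ \emph{odd} if $\omega(\pi)\notin2\omega(F^\times)$ and the residue field of $\omega$ does not contain $\FF_{q^2}$.
The next lemma is a form of the well-known description of the index by a regular model; see \cite{GLL}.

\begin{lem}
\label{odd-valuation}
If $K(C)$ has an odd valuation, then $\ind C=1$.
\end{lem}
\begin{proof}
Take a regular projective model of $C$ over $\Ocl$ whose special fiber has regular components and normal crossings \cite[Chapters 9 and 10]{Liu}.
The odd valuation has a center on the special fiber.
At the center, $\pi$ is a unit times a monomial in local equations of the components.
Hence some component $Y$ through the center has odd multiplicity $n$.
Since $Y$ is regular, its field of constants embeds in the residue field of the valuation, so it has odd degree over $k$.

By Weil's bound, $Y$ has a closed point of odd degree $d$ that lies on no other component.
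Complete a local equation of $Y$ at this point to a regular system of parameters.
As $\Ocl$ is henselian, the second parameter cuts out a discrete valuation ring that is finite over $\Ocl$, with ramification index $n$ and residue degree $d$.
This gives a point of $C$ of odd degree $nd$.
\end{proof}

\subsection{Discs}
\label{sec:discs}
A \emph{key polynomial} for a valuation $w$ on $K[x]$ is a monic polynomial $\phi$ whose initial form $\bar\phi$ is prime in $\gr_w$ and does not divide the initial form of any nonzero polynomial of smaller degree.
A \emph{MacLane valuation} is one obtained from the Gauss valuation $w_0$ by finitely many of the augmentations described in (K2) below.

By a \emph{disc} we mean a pair $D=(w,\phi)$, where $w$ is a MacLane valuation and $\phi$ is a key polynomial for $w$.
Let $\theta$ be a root of $\phi$, and put $\gamma=w(\phi)$, $L=K(\theta)$ and $\Gamma=\Gamma_L$.
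We use the following standard facts \cite{ML}, \cite[Sections 1--5]{FGMN}, which hold with no tameness assumption.

\begin{itemize}
\item[(K1)] The polynomial $\phi$ is irreducible. If $a=\sum a_i\phi^i$ is nonzero and $\deg a_i<\deg\phi$, then
\[
w(a)=\min_i\bigl(v(a_i(\theta))+i\gamma\bigr).
\]
The least $i$ attaining the minimum is the order at $\bar\phi$ of the initial form of $a$.
Evaluation at $\theta$ identifies $\gr_w/(\bar\phi)$ with $\gr L$.

\item[(K2)] Replacing $\gamma$ in this formula by a rational number $\gamma'>\gamma$ defines a valuation $w'$, called an augmentation of $w$.
The polynomial $\phi$ is a key polynomial for $w'$, and $\gr_{w'}$ is the polynomial ring $(\gr L)[X]$, where $X$ is the initial form of $\phi$.

\item[(K3)] Let $e$ be the order of $\gamma'$ in $\QQ/\Gamma$, and let $z$ be the quotient of $X^e$ by a nonzero element of $(\gr L)_{e\gamma'}$.
On $K(x)$, the valuation $w'$ has value group $\Gamma+\ZZ\gamma'$ and residue field $k_L(z)$.
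Up to units, the homogeneous prime elements of $\gr_{w'}$ are $X$ and the $\psi(z)$, where $\psi\ne z$ is monic and irreducible over $k_L$.
Each $\psi(z)$ is a unit times the initial form of a key polynomial $\phi_\psi$ for $w'$ of degree $e\deg\psi\deg\phi$.
The field $K[x]/(\phi_\psi)$ has value group $\Gamma+\ZZ\gamma'$ and residue field $k_L[z]/(\psi)$.
\end{itemize}

We call $D$ \emph{odd} if $\deg\phi$ is odd, and we put $q_D=\#k_L$.
The \emph{slope} $\lambda_D$ is the class of $\gamma$ in $\QQ/\Gamma$, which we identify with $\QQ/\ZZ$ by a positive rescaling.
The \emph{children} of $D$ at $\gamma'$ are the \emph{central} child $(w',\phi)$ and the discs $(w',\phi_\psi)$, one for each $\psi$.
The latter have slope $0$.

A \emph{point} of $D$ is an $\alpha\in\bar K$ such that $v(a(\alpha))\ge w(a)$ for all $a\in K[x]$, with strict inequality for $a=\phi$.
Evaluation at such a point induces a graded embedding $\gr L\to\gr K(\alpha)$.
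In particular, only odd discs have points of odd degree.
If moreover $v(\phi(\alpha))\ge\gamma'$, then evaluation also induces a map $\gr_{w'}\to\gr K(\alpha)$.
Its kernel is a homogeneous prime ideal, which is nonzero because $k_L[z]$ is infinite.
Hence $\alpha$ is then a point of a child of $D$.

A closed point of $\PP^1_k$ defines an \emph{initial disc} $(w_0,\phi)$, of slope $0$.
For a finite point, $\phi$ is a monic lift of its minimal polynomial.
For the point at infinity, we take $\phi=x$ in the second chart.
Every point of $C$ lies above an initial disc.

\subsection{The recursion}
\begin{lem}
\label{rec-solvable}
The recursion \eqref{eq:rec} has a unique solution, and the functions $\beta_c(\ell,\lambda;t)$ have no poles at real $t>1$.
\end{lem}
\begin{proof}
We use induction on $\ell$.
Up to terms that are already known, the right side of \eqref{eq:rec} is $\beta_c(\ell,\lambda^+)$ if $e>1$, and $t\beta_c(\ell,0)$ if $e=1$.
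Start at $\lambda=0$ and go once around the circle.
The values of $N$ that we meet add up to
\[
\sum_{n=1}^{2\ell}\#\{\lambda\in\QQ/\ZZ:n\lambda=0\}=\ell(2\ell+1).
\]
Thus $(1-t^{1-\ell(2\ell+1)})\beta_c(\ell,0)$ is expressed by known terms.
This determines $\beta_c(\ell,0)$, and then every $\beta_c(\ell,\lambda)$.
\end{proof}

\section{The reduction step}
\label{sec:step}

This section shows that \eqref{eq:rec} describes the passage from a disc to its children.

\subsection{Frames}
The substitution $y\mapsto y+u$ replaces $(h,f)$ by
\[
(h_u,f_u)=(h+2u,\;f-uh-u^2).
\]
For a disc in the second chart, it is understood that we first pass to the pair of that chart.

\begin{defn}
A \emph{frame} is a tuple $\Fcl=(D,u,\mu,\ell)$, where $D=(w,\phi)$ is an odd disc, $u\in K[x]$, $\mu\in\QQ$, and $\ell\ge0$ is an integer called the \emph{order}.
The \emph{excess} of $(a,b)\in K[x]^2$ is
\[
\nu(a,b)=\min\bigl(w(a)-\mu,\;w(b)-2\mu\bigr).
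\]
Suppose that $\nu(h_u,f_u)\ge0$, and that the classes of $h_u$ and $f_u$ in the degrees $\mu$ and $2\mu$ of $\gr_w$ have the form $\bar\phi^\ell h^\ast$ and $\bar\phi^{2\ell}f^\ast$.
The \emph{leading quadratic} of $(h,f)$ is the reduction of $y^2+h^\ast y-f^\ast$ modulo $\bar\phi$.
It has weight $\sigma=\mu-\ell\gamma$ over $\gr L$.
We say that $(h,f)$ is \emph{adapted} to $\Fcl$ if the leading quadratic is defined and rootless.
\end{defn}

Let $R(a,b)$ be the pair of remainders of $a$ modulo $\phi^\ell$ and of $b$ modulo $\phi^{2\ell}$, and let $V$ be the image of $R$.
By (K1), $\nu(r)=\min(\nu(Rr),\nu(r-Rr))$ for every pair $r$.
If $(h,f)$ is adapted, then $R(h_u,f_u)$ has positive excess.

For the rest of this subsection, fix a frame of order $\ell\ge1$ and a rootless quadratic $y^2+Ay-B$ of weight $\sigma$ and parity $c$ over $\Gcl=\gr L$.
Let $\gamma'$ be the least number greater than $\gamma$ whose order $e$ in $\QQ/\Gamma$ is at most $2\ell$.
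Children are always taken at $\gamma'$, so the central child has slope $\lambda_D^+$.
Put $\mu'=\sigma+\ell\gamma'$, and let $\nu'$ be the excess defined by $w'$ and $\mu'$.

Let $\deg a<\deg\phi$.
A term $a\phi^{\ell-j}$ in the first entry of a pair, and a term $a\phi^{2\ell-j}$ in the second, have excesses
\begin{equation}
\label{eq:term}
w(a)-\sigma-j\gamma\qquad\text{and}\qquad w(a)-2\sigma-j\gamma.
\end{equation}
To get their values under $\nu'$, replace $\gamma$ by $\gamma'$.
If $j>0$, these are decreasing functions of $\gamma$.
Since $w(a)$ and $2\sigma$ lie in $\Gamma$, their zeros have order at most $2\ell$ in $\QQ/\Gamma$, and hence do not lie strictly between $\gamma$ and $\gamma'$.
Therefore
\begin{align}
\label{eq:low}
\nu(r)>\nu'(r)\quad\text{and}\quad\bigl(\nu(r)>0\iff\nu'(r)\ge0\bigr)&\qquad\text{for }0\ne r\in V,\\
\label{eq:high}
\nu'(r)\ge\nu(r)&\qquad\text{for }r\in\ker R.
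\end{align}

It follows that an adapted pair with leading quadratic $y^2+Ay-B$ has $\nu'(h_u,f_u)\ge0$.
Reducing in $\gr_{w'}=\Gcl[X]$, we obtain its \emph{residual polynomial}
\begin{equation}
\label{eq:residual}
P=y^2+\bar hy-\bar f,\qquad \bar h=\sum_{j=0}^\ell A_jX^{\ell-j},\qquad \bar f=\sum_{j=0}^{2\ell}B_jX^{2\ell-j},
\end{equation}
where $A_j\in\Gcl_{\sigma+j\gamma'}$, $B_j\in\Gcl_{2\sigma+j\gamma'}$, $A_0=A$ and $B_0=B$.
Terms with $j<0$ do not appear, because for them \eqref{eq:term} increases strictly.
Let $\Pcl$ be the finite set of all polynomials of the form \eqref{eq:residual}.

\begin{prop}
\label{step}
There is a subset $\Pcl^\ast\subseteq\Pcl$ with the following data for each $P\in\Pcl^\ast$:
a polynomial $u_P$ with $\deg u_P<\ell\deg\phi$ and $w'(u_P)\ge\mu'$, and an order $\ell'$ and a parity $c'$ for each odd child $D'=(w',\phi')$.
They have the following properties, where $(h,f)$ is any adapted pair with residual polynomial $P$.
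\begin{itemize}
\item[(a)] If $P\notin\Pcl^\ast$, then $\ind C=1$.
\item[(b)] If $P\in\Pcl^\ast$, then $(h,f)$ is adapted to each frame $(D',u+u_P,\mu',\ell')$, with leading quadratic of parity $c'$. Moreover, $\sum_{D'}\ell'\deg\phi'\le\ell\deg\phi$.
\item[(c)] If $P\in\Pcl^\ast$, then every point of $C$ of odd degree above $D$ lies above a child with $\ell'>0$.
\item[(d)] At most half of the elements of $\Pcl$ lie in $\Pcl^\ast$ and have a child with $\ell'=\ell$.
\item[(e)] We have
\[
\frac1{\#\Pcl}\sum_{P\in\Pcl^\ast}\prod_{D'}\beta_{c'}(\ell',\lambda_{D'};q_{D'})=\beta_c(\ell,\lambda_D;q_D).
\]
\end{itemize}
\end{prop}

\subsection{Points of odd degree}
We need one lemma that produces points and one that excludes them.

\begin{lem}
\label{tests}
Let $(D,u,\mu,\ell)$ be any frame. Then $\ind C=1$ in each of the following cases.
\begin{enumerate}
\item The leading quadratic of $(h,f)$ is defined and has two distinct roots.
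\item We have $w(h_u)>\mu$ and $w(f_u)=2\mu$, and the initial form of $f_u$ has odd order at $\bar\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\omega$ be the valuation on $K(x)$ that sends a nonzero polynomial $a$ to $(w(a),\ord_{\bar\phi}\bar a)$, ordered lexicographically.
By (K1), its value group is generated by $\Gamma\times\{0\}$ and $(\gamma,1)$, and its residue field is $k_L$.
So $\omega$ is odd.
By Lemma~\ref{odd-valuation}, it is enough to find an odd extension of $\omega$ to $K(C)$.

In the first case $\sigma\in\Gamma$, so some $a\in K(x)$ has $\omega(a)=(\mu,\ell)$.
The minimal polynomial of $(y-u)/a$ is $\omega$-integral, and its reduction has two distinct roots in $k_L$.
Hence $\omega$ has two extensions, both with the same value group and residue field as $\omega$.

In the second case $\omega(f_u)=(2\mu,n)$ with $n$ odd, and $2\omega(h_u)>\omega(f_u)$.
An extension must give $y-u$ the value $(\mu,n/2)$, so it has ramification index $2$ and residue field $k_L$.
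The new values have non-integral second coordinate, so $(\frac12,0)$ is still not a value.
\end{proof}

\begin{lem}
\label{no-points}
Let $(h,f)$ be adapted to $(D,u,\mu,\ell)$, and let a point of $C$ of odd degree lie above the point $\alpha$ of $D$.
Then $\ell\ge1$, and $\alpha$ is a point of an odd child of $D$.
\end{lem}
\begin{proof}
The polynomial $y^2+h_u(\alpha)y-f_u(\alpha)$ has a root in $K(\alpha)$.
If $\ell=0$, it reduces to the image of the leading quadratic, which contradicts Lemma~\ref{rootless}.
So $\ell\ge1$.

Suppose that $\gamma''=v(\phi(\alpha))$ is smaller than $\gamma'$.
For every term of $(h_u,f_u)$ with $j\ne0$, the expression \eqref{eq:term} is positive at $\gamma''$.
Hence, in weight $\sigma+\ell\gamma''$, the same polynomial reduces to the image of the leading quadratic, rescaled by the class of $\phi(\alpha)^\ell$.
This again contradicts Lemma~\ref{rootless}.
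Thus $\gamma''\ge\gamma'$, and we conclude by Section~\ref{sec:discs}.
\end{proof}

\subsection{Counting residual polynomials}

\begin{proof}[Proof of Proposition~\ref{step}]
Write $Q=q_D$ and $N=\lfloor2\ell/e\rfloor$.
Part (c) follows from (b) by applying Lemma~\ref{no-points} to $D$ and then to its children.

The coefficient $B_j$ can be nonzero only when $e\mid j$, so there are $Q^N$ choices for $\bar f$.
A homogeneous $a\in\Gcl[X]$ of degree $\mu'$ with $\deg_Xa<\ell$ lifts to a polynomial $u_P$ of the required kind, and replacing $u$ by $u+u_P$ replaces $P(y)$ by $P(y+a)$.
We are therefore free to make such substitutions in $P$.
There are three cases.

\smallskip
\emph{Case 1: $e$ is even.}
Only the central child is odd.
The coefficient $A_j$ can be nonzero only when $e\mid2j$.
So $P$ amounts to the list of quadratics
\[
P_j=y^2+A_{ej/2}\,y-B_{ej},\qquad 0\le j\le N,
\]
of weights $\sigma+je\gamma'/2$.
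Since $e\gamma'/2$ represents the element of order $2$ of $\QQ/\Gamma$, the parity of $P_j$ is $c+j$.
For $j\ge1$, a proportion $1/Q$ of the possible $P_j$ have a double root, a proportion $\kappa_{c+j}(1-1/Q)$ are rootless, and the rest have two distinct roots.
Indeed, in parity $0$ this is the count of monic quadratics over $\FF_Q$, in any characteristic, and in parity $1$ we have $P_j=y^2-B_{ej}$.

Examine $j=N,N-1,\dots,0$ in turn.
If $P_j$ has a double root $\xi$, substitute $y\mapsto y+\xi X^{\ell-ej/2}$ and continue.
This turns $P_j$ into $y^2$.
It does not change $P_0$, or the $P_i$ with $i>j$, which are already $y^2$.
For $0<i<j$ it fixes $A_{ei/2}$ and translates $B_{ei}$ by an amount that depends only on $\xi$ and $\bar h$.
Thus it permutes the possible values of $(P_1,\dots,P_{j-1})$.

We stop at the first $P_j$ with no double root; it exists because $P_0$ is rootless.
This $P_j$ is the leading quadratic at the central child for the order $\ell-ej/2$.
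If it has two distinct roots, then $\ind C=1$ by Lemma~\ref{tests}.
If it is rootless, we put $P$ in $\Pcl^\ast$, with $\ell'=\ell-ej/2$ and $c'=c+j$.
This happens for a proportion $Q^{-N}$ of $\Pcl$ when $j=0$, and for a proportion $Q^{j-N}\kappa_{c+j}(1-1/Q)$ when $j\ge1$.
So (e) is the second line of \eqref{eq:rec}.

\smallskip
\emph{Case 2: $e$ is odd and $c=1$.}
Here $\mu'\notin\Gamma+\ZZ\gamma'$, so $\bar h=0$ and $\#\Pcl=Q^N$.
If $\bar f$ has odd order at an odd child, then $\ind C=1$ by Lemma~\ref{tests}.
Let $\Pcl^\ast$ consist of the remaining $P$, take $u_P=0$, and let $2\ell'$ be the order of $\bar f$ at $D'$.
The leading quadratic at $D'$ has nonzero constant term, and its weight is not in $\Gamma+\ZZ\gamma'$.
So it is rootless, with $c'=1$.

The elements of $\Pcl^\ast$ correspond bijectively to the factorizations
\[
\bar f=\text{unit}\cdot X^{2(\ell-ej)}F(z),\qquad 0\le j\le\ell/e,
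\]
where $F\in k_L[z]$ is monic of degree $2j$ and prime to $z$, and its irreducible factors of odd degree have even multiplicity.
By unique factorization, the sum over these $F$ of
\[
\prod_{\deg\psi\text{ odd}}\beta_1\bigl(\tfrac12\ord_\psi F,\,0;\,Q^{\deg\psi}\bigr)
\]
is $[T^j]G_1(Q,T)$.
So (e) is the first line of \eqref{eq:rec}.

\smallskip
\emph{Case 3: $e$ is odd and $c=0$.}
Here $w'$ is an odd valuation on $K(x)$ and $\mu'$ is one of its values.
After rescaling, $P$ becomes a quadratic over the residue field $k_L(z)$, and we claim that it is irreducible.
Otherwise, since $\Gcl[X]$ is integrally closed, $P$ has a homogeneous root in $\Gcl[X]$.
This root has degree at most $\ell$ in $X$, and its coefficient of $X^\ell$ is a root of $y^2+Ay-B$, a contradiction.

Hence the extension of $w'$ to $K(C)$ has the same value group, and its residue field is defined by $P$.
Let $k_2=k_L\FF_{q^2}$ be the quadratic extension of $k_L$.
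By Lemma~\ref{odd-valuation}, $\ind C=1$ unless the residue field is $k_2(z)$, that is, unless $P$ has two conjugate homogeneous roots in $(\Gcl\otimes_{k_L}k_2)[X]$.
Let $\Pcl^\ast$ be the set of such $P$.

Fix a root $\xi\in\Gcl_\sigma\otimes_{k_L}k_2$ of $y^2+Ay-B$.
Exactly one root of $P\in\Pcl^\ast$ has $\xi$ as its coefficient of $X^\ell$, and we write it as $a+\xi b$ with $a,b\in\Gcl[X]$.
Then $a$ is homogeneous of degree $\mu'$ with $\deg_Xa<\ell$, and $b$ is homogeneous and monic with $\deg_Xb=\ell$.
This is a bijection between $\Pcl^\ast$ and all such pairs $(a,b)$.
There are as many choices for $a$ as for $\bar h$, so each $b$ occurs for a proportion $Q^{-N}$ of $\Pcl$.
Moreover,
\[
P(y+a)=y^2+Aby-Bb^2.
\]
Let $u_P$ lift $a$, and let $\ell'$ be the order of $b$ at $D'$.
The leading quadratic at $D'$ is a rescaled image of $y^2+Ay-B$.
By Lemma~\ref{rootless} it is rootless, with $c'=0$.
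Finally, $b=\text{unit}\cdot X^{\ell-ej}F(z)$, where $F$ is any monic polynomial of degree $j\le\ell/e$ that is prime to $z$.
Summing over $F$ as in Case 2 gives $[T^j]G_0(Q,T)$, and (e) follows.

\smallskip
In each case the inequality in (b) follows by comparing degrees in $X$, since $\deg_X\bar\phi'=\deg\phi'/\deg\phi$.
In particular, a child with $\ell'=\ell$ has $\deg\phi'=\deg\phi$.
There is one child of this degree if $e>1$, and there are $Q$ if $e=1$.
By the counts above, each of them has order $\ell$ for a proportion $Q^{-N}$ of $\Pcl$.
Since $N\ge1$, and $N\ge2$ when $e=1$, the total is at most $1/Q$. This proves (d).
\end{proof}

\section{The product formula}
\label{sec:product}

We now treat several frames at once.
Given frames $\Fcl_i=(D_i,u_i,\mu_i,\ell_i)$, we write $\nu_i$, $R_i$ and $V_i$ for the objects attached to them in Section~\ref{sec:step}.
Let $M_i$ be the linear part of the affine map $(h,f)\mapsto(h_{u_i},f_{u_i})$.
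In the chart of $D_i$ it is given by $M_i(a,b)=(a,b-u_ia)$.

\begin{defn}
A \emph{configuration} is a coset $\Omega$ of an $\Ocl$-lattice $\Lambda$ in $K[x]_{\le m}\times K[x]_{\le2m}$, together with a finite list of frames $\Fcl_i$ of positive order, such that:
\begin{itemize}
\item[(C1)] Every pair in $\Omega$ is adapted to every $\Fcl_i$, and $\nu_i(M_i\delta)>0$ for all $\delta\in\Lambda$.
\item[(C2)] For every pair in $\Omega$, every point of $C$ of odd degree lies above some $D_i$.
\item[(C3)] Given $\eps>0$ and targets $r_i\in V_i$ with $\nu_i(r_i)\ge\eps$, there is $\delta\in\Lambda$ such that, for all $i$,
\[
\nu_i(M_i\delta)\ge\eps\qquad\text{and}\qquad\nu_i(R_iM_i\delta-r_i)>\eps.
\]
\end{itemize}
By (C1), the leading quadratic at $\Fcl_i$ is constant on $\Omega$. We denote its parity by $c_i$.
\end{defn}

Condition (C3) says that the remainders at the different frames can be varied independently.
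The goal of this section is the following formula.

\begin{prop}
\label{product}
If $(h,f)$ is uniformly distributed on a configuration $\Omega$, then
\begin{equation}
\label{eq:product}
\Pr(\ind C=2)=\prod_i\beta_{c_i}(\ell_i,\lambda_{D_i};q_{D_i}).
\end{equation}
\end{prop}

\begin{lem}
\label{exact}
In \textup{(C3)} one can require $R_iM_i\delta=r_i$ for all $i$.
\end{lem}
\begin{proof}
Apply (C3) repeatedly, each time with the current errors as targets.
The finite values of the $\nu_i$ lie in a discrete subgroup of $\QQ$, so the errors tend to zero.
The partial sums of the corrections lie in the compact set $\Lambda$, and any limit point of them has the required properties.
\end{proof}

Apply Section~\ref{sec:step} to $\Fcl_1$, and let $\Omega_P$ be the set of pairs in $\Omega$ with residual polynomial $P$.

\begin{lem}
\label{refine}
The sets $\Omega_P$, for $P\in\Pcl$, are cosets of the lattice $\Lambda'=\{\delta\in\Lambda:\nu'(M_1\delta)>0\}$, and so they have equal measure.
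If $P\in\Pcl^\ast$, then $\Omega_P$ becomes a configuration when $\Fcl_1$ is replaced by the frames of positive order in Proposition~\ref{step}\textup{(b)}.
\end{lem}
\begin{proof}
Let $\delta\in\Lambda$.
By (C1), \eqref{eq:low} and \eqref{eq:high}, we have $\nu'(R_1M_1\delta)\ge0$ and $\nu'(M_1\delta-R_1M_1\delta)>0$.
So adding $\delta$ to $(h,f)$ adds the class of $R_1M_1\delta$ to $(\bar h,\bar f)$, and this class is zero exactly when $\delta\in\Lambda'$.
By \eqref{eq:low} and Lemma~\ref{exact}, every $r\in V_1$ with $\nu'(r)\ge0$ has the form $R_1M_1\delta$.
This proves the first statement.

Let $P\in\Pcl^\ast$, and put $\Theta(a,b)=(a,b-u_Pa)$.
By the bounds on $u_P$, the map $\Theta$ preserves $\nu'$ and restricts to an automorphism of $V_1$.
All the new frames have excess $\nu'$ and linear map $M'=\Theta M_1$.
So (C1) and (C2) follow from parts (b) and (c) of Proposition~\ref{step}.

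It remains to prove (C3).
Let $r_i$, for $i\ge2$, and $r_{D'}$ be targets of excess at least $\eps$ at the old and the new frames.
We first meet the old targets.
By Lemma~\ref{exact}, there is $\delta_1\in\Lambda$ with $R_1M_1\delta_1=0$, with $R_iM_i\delta_1=r_i$ for $i\ge2$, and with $\nu_i(M_i\delta_1)\ge\eps$ for all $i$.
By \eqref{eq:high}, $\nu'(M'\delta_1)\ge\eps$.

The initial forms $\bar\phi'$ of the children are pairwise comaximal in $\Gcl[X]$, their leading coefficients are units, and $\sum\ell'\deg_X\bar\phi'\le\ell_1$.
By the Chinese remainder theorem, the polynomials with $\deg_X<\ell_1$ map onto $\prod\Gcl[X]/(\bar\phi')^{\ell'}$, and those with $\deg_X<2\ell_1$ map onto $\prod\Gcl[X]/(\bar\phi')^{2\ell'}$.
We use this in the degrees $\mu'+\eps$ and $2\mu'+\eps$ respectively.
Together with (K1), it gives $r\in V_1$ with $\nu'(r)\ge\eps$ such that
\begin{equation}
\label{eq:crt}
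\nu'\bigl(R_{D'}(r+M'\delta_1)-r_{D'}\bigr)>\eps
\end{equation}
at every new frame, where $R_{D'}$ is the remainder map of that frame.

If $r=0$, put $\delta_2=0$.
Otherwise, \eqref{eq:low} gives $\nu_1(\Theta^{-1}r)>\nu'(r)\ge\eps$.
So by Lemma~\ref{exact}, with zero targets for $i\ge2$, there is $\delta_2\in\Lambda$ with
\[
R_1M_1\delta_2=\Theta^{-1}r\qquad\text{and}\qquad\nu_i(M_i\delta_2)>\eps\quad\text{for all }i.
\]
Applying \eqref{eq:high} to $M_1\delta_2-\Theta^{-1}r$, we get $\nu'(M'\delta_2-r)>\eps$.

Now let $\delta=\delta_1+\delta_2$.
Then $\nu'(M'\delta)\ge\eps$, so $\delta\in\Lambda'$.
It satisfies (C3) at the old frames because $\nu_i(M_i\delta_2)>\eps$, and at the new frames by \eqref{eq:crt}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{product}]
We run the following process on the random pair $(h,f)$.
If the current configuration has no frames, we stop; then $\ind C=2$ by (C2).
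Otherwise we reveal the residual polynomial $P$ at its first frame.
If $P\notin\Pcl^\ast$, we stop; then $\ind C=1$.
If $P\in\Pcl^\ast$, we continue with the configuration $\Omega_P$.
By Lemma~\ref{refine}, $P$ is uniformly distributed on $\Pcl$ conditionally on the earlier steps.

The process stops almost surely.
Indeed, by Proposition~\ref{step}(b), the non-negative integer $\sum_i(2\ell_i-1)$ never increases, and it decreases unless some child has the same order as its parent.
By Proposition~\ref{step}(d), each step stops the process or decreases this integer with conditional probability at least $\frac12$.

Let $W_n$ be $0$ if the process has met some $P\notin\Pcl^\ast$ within $n$ steps.
Otherwise let $W_n$ be the right side of \eqref{eq:product} for the configuration reached by then.
By Proposition~\ref{step}(e), the expectation of $W_n$ is $W_0$ for all $n$.
Since $\sum_i\ell_i\deg\phi_i$ never increases, only finitely many orders, slopes and residue fields occur, and the number of frames is bounded.
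So the $W_n$ are uniformly bounded.
Once the process stops, $W_n$ is the indicator of the event $\ind C=2$.
The proposition follows by dominated convergence.
\end{proof}

\section{Main proof}

Let $\rho^{(0)}$ and $\rho^{(1)}$ be the left sides of \eqref{eq:main-0} and \eqref{eq:main-1}.
They satisfy two linear relations.

\begin{lem}
\label{relations}
For $c\in\ZZ/2\ZZ$,
\[
q^{2m+1}\rho^{(c)}=\kappa_c(q-1)\,[T^m]Z_c(q,T)+\rho^{(c+1)}.
\]
\end{lem}
\begin{proof}
Let $c=0$, and let $P\in k[x,y]$ be the reduction of $y^2+hy-f$.
It is uniformly distributed among $q^{3m+2}$ polynomials.
Of these, $q^{m+1}$ have the form $(y-a)^2$ with $a\in k[x]_{\le m}$.
For each of them, translating $y$ by a lift of $a$ is a measure preserving bijection onto the set of pairs divisible by $\pi$.
Together they contribute $q^{-2m-1}\rho^{(1)}$.

Suppose that $P$ is not a square.
If it splits over $k(x)$, then $w_0$ has an extension to $K(C)$ with the same value group and residue field.
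If it is irreducible, then the extension of $w_0$ has value group $\ZZ$, and its residue field is defined by $P$.
So by Lemma~\ref{odd-valuation}, $\ind C=1$ unless $P$ has two distinct conjugate roots in $\FF_{q^2}[x]$.
Fix $\xi\in\FF_{q^2}\setminus k$ and write such a root as $a+\xi b$, with $a,b\in k[x]_{\le m}$ and $b\ne0$.
As a binary form of degree $m$, the polynomial $b$ has a divisor $\Delta$ on $\PP^1_k$, which is the same for both roots.
Each effective divisor of degree $m$ thus arises from $\frac12(q-1)q^{m+1}$ polynomials $P$.

Fix such a $P$, and let $u\in\Ocl[x]_{\le m}$ lift $a$; in the second chart we use $x^mu(1/x)$.
To each odd initial disc $D$ attach the frame $(D,u,0,\ell)$, where $\ell$ is the multiplicity of the corresponding point in $\Delta$.
The pairs with reduction $P$ are adapted to all these frames, with parity $0$.
Together with the frames of positive order, they form a configuration.
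Indeed, their lattice is the set of all pairs of positive excess, which gives (C1), and Lemma~\ref{no-points} gives (C2).
Condition (C3) holds because binary forms over $k$ of degrees $m$ and $2m$ can be prescribed arbitrarily along $\Delta$ and $2\Delta$ respectively.
By Proposition~\ref{product}, the conditional probability that $\ind C=2$ is $\prod_D\beta_0(\ell,0;q_D)$.
The sum of these products over $\Delta$ is $[T^m]Z_0(q,T)$, since $\PP^1_k$ has $q+1$ points of degree $1$ and $I_d(q)$ points of degree $d>1$.
This proves the relation for $c=0$.

Let $c=1$, and let $\bar f$ be the reduction of $f/\pi$.
With probability $q^{-2m-1}$ it is zero, and then the substitution $y\mapsto\pi y$ gives a curve distributed as $C_m$.
Each effective divisor $\Delta$ of degree $2m$ is the divisor of $\bar f$ with probability $(q-1)q^{-2m-1}$.
If $\Delta$ has odd multiplicity at a point of odd degree, then $\ind C=1$ by Lemma~\ref{tests}, applied with $u=0$ and $\mu=\frac12$.
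Otherwise we use the frames $(D,0,\frac12,\ell)$, where $2\ell$ is the multiplicity in $\Delta$.
As before, the pairs with a given $\bar f$ form a configuration, now with all parities equal to $1$.
The sum of the products \eqref{eq:product} over these $\Delta$ is $[T^m]Z_1(q,T)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-0} and \eqref{eq:main-1}]
The two equations of Lemma~\ref{relations} have a unique solution, which is \eqref{eq:S} at $t=q$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-star}]
If $q$ is odd, then $C_m$ is isomorphic to $y^2=f+h^2/4$, and $f+h^2/4$ has the same distribution as $f$.
So the claim is \eqref{eq:main-0}.

Let $K$ be unramified over $\QQ_2$, and take $\pi=2$.
If the reduction of $f$ is not a square, then the extension of $w_0$ to the function field has value group $\ZZ$ and residue field $k(\sqrt x)$.
So the index is $1$ by Lemma~\ref{odd-valuation}.
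The reduction is a square with probability $q^{-m}$.
Conditionally on this, $f$ is distributed as $u^2+2f_1$, where $u\in\Ocl[x]_{\le m}$ and $f_1\in\Ocl[x]_{\le2m}$ are independent and uniform.
The substitution $y\mapsto y+u$ gives the equation $y^2+2uy=2f_1$, and \eqref{eq:main-1} applies.
\end{proof}

\begin{exm}
\label{example}
For $\ell=1$, the recursion gives
\[
\beta_0(1,0)=\frac t{t+1},\qquad\beta_0(1,\tfrac12)=\frac1{t+1},\qquad\beta_1(1,0)=\beta_1(1,\tfrac12)=\frac12,
\]
and hence $S_{1,0}=1/(2t+2)$.
Write $\tau=1/t$.
Let $\kappa,\beta$ stand for $\kappa_c,\beta_c$, and let $\kappa',\beta'$ stand for $\kappa_{c+1},\beta_{c+1}$.
The remaining values needed for $m\le3$ are determined by
\begin{align*}
\beta(2,0)&=(1-\tau)\bigl(\kappa'+\kappa\tau^2+\kappa'\beta'(1,\tfrac12)\tau^3+\kappa'\tau^5\bigr)+\tau^{10}[T^2](G_cE_c),\\
\beta(2,\tfrac12)&=(1-\tau)\kappa'\tau+\tau^6[T^2](G_cE_c),\\
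\beta(3,0)&=(1-\tau)\kappa'\bigl(1+\beta'(1,0)\tau^2+\tau^6+\beta'(2,\tfrac12)\tau^8+\beta'(1,\tfrac12)\tau^{12}+\tau^{14}\bigr)\\
&\qquad+(1-\tau)\kappa\beta(1,\tfrac12)\tau^7+(\tau^5+\tau^{12})[T]G_c+\tau^{21}[T^3](G_cE_c).
\end{align*}
In genus one we find $S_{2,0}(2)=127/1752$ and $\frac14S_{2,1}(2)=1441/24528$.
These agree with the $2$-adic solubility densities $1625/1752$ and $23087/24528$ of \cite{BCF}.
In genus two we find
\[
s_{2,2}=\frac{77636926273}{3266369845200}\approx0.023769,\qquad s_{2,3}\approx0.012776,\qquad s_{2,5}\approx0.003245,
\]
and, as $p\to\infty$,
\[
s_{2,p}=\frac1{2p^3}-\frac1{2p^4}+\frac1{4p^5}-\frac3{4p^6}+O(p^{-7}).
\]
Numerically, $\prod_p(1-2s_{2,p})\approx0.9182$.
\end{exm}

\begin{rem}
The formulas also give the behavior for fixed $q$ and large genus.
We have
\[
Z_0(q,T)=\frac{H(T)}{(1-T)(1-qT)},\qquad H(T)=\prod(1-T^d)E_0(q^d,T^d),
\]
where the product runs over the closed points of $\PP^1_k$ of odd degree $d$.
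Each $\beta_0(\ell,0;q^d)$ lies in $[0,1]$: it is the probability \eqref{eq:product} for the configuration in Lemma~\ref{relations} with $m=\ell$ and $b=x^\ell$, over a field with residue field $\FF_{q^d}$.
So each factor of $H$ is $1-T^d/(q^d+1)+O(|T|^{2d})$, and $H$ is holomorphic for $|T|<q^{-1/2}$.
Extracting the pole at $T=1/q$ and using Lemma~\ref{relations}, we obtain, for every $\eps>0$,
\[
S_{m,0}(q)=\tfrac12H(1/q)\,q^{-m}+O_{q,\eps}\bigl(q^{-(3/2-\eps)m}\bigr).
\]
\end{rem}

\end{document}
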